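\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Not}[Thm]{Notation}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\rmi}{\mathrm i}
\newcommand{\rme}{\mathrm e}
\newcommand{\rmd}{\mathrm d}
\newcommand{\cL}{\mathcal L}
\newcommand{\cV}{\mathcal V}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\rad}{\mathrm{rad}}
\newcommand{\odd}{\mathrm{odd}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Decay rates of the subradiant modes of finite planar atomic arrays:\\ radiation by sides and by corners}
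\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the long-lived collective modes of a finite planar array of two-level atoms in free space. The atoms occupy the points of a subwavelength square lattice inside a convex polygon of size $N$, and they are coupled by the full long-range dipole interaction. We determine the decay rates of the modes at the upper edge of the guided band. If a side of the polygon can diffract these modes into the light cone, the rate is of exact order $N^{-3}$. Otherwise only the corners radiate, and the rate of the fundamental mode is equivalent to $CN^{-2-2\pi/\alpha}$, where $C>0$ and $\alpha$ is the largest angle. For the square this proves the laws $N^{-6}$ and $N^{-10}$ that had been found numerically, and it gives the dependence of the prefactors on the mode.
\end{abstract}

\section{Introduction}
\subsection{Motivation}
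This article deals with subradiance, that is, the suppression of spontaneous emission by interference, in ordered planar arrays of atoms. Such arrays serve as atomic mirrors and have been proposed as quantum memories \cite{AG,Rui}. An infinite subwavelength array supports guided waves, which do not decay at all. Every mode of a finite array decays, and we are interested in how the decay rate tends to zero as the array grows.

We take the lattice spacing as unit of length and the lifetime of an isolated atom as unit of time. Let $\Omega\subset\R^2$ be a bounded open convex polygon with vertices in $\Z^2$. The atoms are located at the points of $\Lambda_N:=N\Omega\cap\Z^2$. In the standard Born--Markov model \cite{Leh,AG}, a single excitation obeys the following problem:
\begin{equation}\label{evol}
\mbox{Find }U:\R^+\to\ell^2(\Lambda_N)\mbox{ such that}\quad \rmi\,\frac{\rmd U}{\rmd t}=H_NU,\qquad H_N:=\big(h(x-y)\big)_{x,y\in\Lambda_N},
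\end{equation}
where
\begin{equation}\label{kernel}
h(0)=-\frac\rmi2,\qquad h(x)=-\frac{3}{2(3-\beta)}\,\frac{\rme^{\rmi k|x|}}{k|x|}\Big(1+\frac{\rmi\beta}{k|x|}-\frac{\beta}{k^2|x|^2}\Big)\quad(x\ne0).
\end{equation}
Here $k/2\pi$ is the ratio of the spacing to the wavelength. The value $\beta=1$ corresponds to dipoles normal to the array, $\beta=-1$ to circularly polarized dipoles in its plane, and $\beta=0$ to the scalar model. If $\omega$ is an eigenvalue of $H_N$, the population of the corresponding mode decays like $\rme^{-\Gamma t}$, with \emph{decay rate} $\Gamma:=-2\Im\omega$.

Each side of $\Omega$ is parallel to a primitive vector $\tau=(\tau_1,\tau_2)\in\Z^2$, which we call its direction. We make two assumptions.
\begin{itemize}
\item $(\mathrm H_1)$: $\beta\in\{-1,0,1\}$ and $0<k<\pi$. If $\beta=1$, then moreover $k>k_*$, where $k_*<2\pi/3$ is defined in Proposition \ref{symbol}.
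\item $(\mathrm H_2)$: $k|\tau|\notin\pi\Z$ for each side.
\end{itemize}
Thus $(\mathrm H_1)$ allows every spacing below half a wavelength if $\beta\le0$, and at least every spacing from a third to half a wavelength if $\beta=1$. Assumption $(\mathrm H_2)$ removes finitely many values of $k$, at which a side diffracts at grazing angle.

\begin{Def}[Dark and bright sides]
A side of direction $\tau$ is dark if $\tau_1+\tau_2$ is odd and $k|\tau|<\pi$. Otherwise it is bright.
\end{Def}

For a chain of $N$ scatterers, the rate $N^{-3}$ is well known in physics, see e.g. \cite{Burin,AG}. Zhang and M{\o}lmer \cite{ZM} related this exponent to the shape of the band edge, and they mention arrays in two and three dimensions as a subject for further research. For planar arrays the picture comes from numerical diagonalization. Power laws for square arrays, including $N^{-6}$, were found by Asenjo-Garcia et al. \cite{AG}. The work closest to ours is that of Volkov et al. \cite{Volkov}. They observe $N^{-6}$ for the fundamental band-edge mode of a square, $N^{-10}$ for a mode that is odd across the diagonals, and only $N^{-3}$ when the square is turned by $45$ degrees. They explain the difference between the first two qualitatively, and they point to the weak excitation of the corners. Finite-size effects are also discussed in \cite{PB}. To our knowledge none of these planar laws has been proved, and no law has been proposed for a general angle.

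On the mathematical side, $H_N$ is a two-level Toeplitz matrix. For Hermitian Toeplitz and convolution operators, it is classical that the rescaled extreme eigenvalues converge to those of a Dirichlet problem \cite{KMS,Parter,Widom}. Here the symbol is complex and unbounded. Moreover the limit problem is self-adjoint, so it says nothing about $\Gamma$ beyond $\Gamma=o(N^{-2})$. Evaluating $\Im H_N$ on products of sine waves suggests exponents for the square. It does not prove them, because at the boundary the true eigenvectors differ from such products by a correction that radiates at the same order.

We borrow several ideas from other subjects. Ewald's representation \cite{Ewald} and the minimum of a theta function are used as in the study of ionic crystals \cite{BK}. Corner exponents, dual singular functions and corner layers come from \cite{Kon,MNP}, and the compactness method for large-scale estimates from \cite{AL}. Our corner profiles are analogues, for kernels of variable sign, of the harmonic functions of random walks in cones \cite{DW}.

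The paper is organized as follows. The results are stated in Section \ref{results}. Section \ref{fourier} reduces the problem to a Toeplitz form and describes its symbol. Section \ref{modal} contains the uniform resolvent estimates and explains the strategy. Sections \ref{corner} and \ref{sides} treat the corners and the sides respectively. The decay rates are obtained in Section \ref{proofs}. The appendix collects five technical lemmas.

\subsection{The dispersion relation of the infinite array}
We set $\T^2=(\R/2\pi\Z)^2$ and $\widehat u(\xi)=\sum_{x\in\Z^2}u(x)\rme^{-\rmi\xi\cdot x}$. The dispersion relation is the distribution $\sigma:=\widehat h$. It is real for $|\xi|>k$, which is the guided band. We shall prove that, under $(\mathrm H_1)$, this band attains its maximum only at $M:=(\pi,\pi)$, and that
\begin{equation}\label{edge}
\sigma(M+\xi)=\sigma(M)-\kappa|\xi|^2+O(|\xi|^4),\qquad\kappa>0.
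\end{equation}
Accordingly, we describe a mode $U$, extended by zero to $\Z^2$, by its \emph{envelope} $u(x):=(-1)^{x_1+x_2}U(x)$. To compare envelopes with functions, we use the isometries $J_R:\ell^2(\Z^2)\to L^2(\R^2)$ given by
\[
J_Ru(y):=R\,u(x)\quad\mbox{for } Ry\in x+[-\tfrac12,\tfrac12)^2.
\]

\subsection{Statement of the main results}\label{results}
\subsubsection{The band-edge modes}
For an eigenvalue $\mu$ of the Dirichlet Laplacian $-\Delta_\Omega$, we denote by $E_\mu$ the eigenspace. Its elements are extended by zero to $\R^2$.

\begin{Def}
A band-edge family with limit $\psi\in E_\mu$ is a sequence of eigenpairs $(\omega_N,U_N)$ of $H_N$, indexed by an infinite set of integers $N$, such that $\|U_N\|_{\ell^2}=1$ and
\[
N^2(\sigma(M)-\omega_N)\to\kappa\mu,\qquad J_Nu_N\to\psi\ \mbox{ in }L^2(\R^2).
\]
We write $\Gamma_N:=-2\Im\omega_N$.
\end{Def}

The first result says that these families describe all the spectrum within $O(N^{-2})$ of the band edge.

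\begin{Pro}\label{location}
Assume $(\mathrm H_1)$. Let $\mu$ be an eigenvalue of $-\Delta_\Omega$. For $\varepsilon>0$ small and $N$ large, $H_N$ has exactly $\dim E_\mu$ eigenvalues $\omega$, counted with algebraic multiplicity, such that $|N^2(\sigma(M)-\omega)-\kappa\mu|<\varepsilon$. Conversely, every sequence of normalized eigenpairs with $\omega_N=\sigma(M)+O(N^{-2})$ has a subsequence that is a band-edge family.
\end{Pro}

\subsubsection{The decay rates}
\begin{Thm}[Radiation by the sides]\label{bright}
Assume $(\mathrm H_1)$ and $(\mathrm H_2)$, and suppose that at least one side of $\Omega$ is bright. Then every band-edge family satisfies
\[
0<\liminf N^3\Gamma_N\le\limsup N^3\Gamma_N<\infty.
\]
\end{Thm}

When all sides are dark, the answer depends on the corners and on symmetry. Let $\cV$ be the set of vertices. Near $p\in\cV$, the polygon coincides with $p+K_p$, where $K_p=\{r>0,\ 0<\vartheta<\alpha_p\}$ in suitable polar coordinates. Fix a possibly empty set $\cV_\odd$ of vertices such that the reflection in the bisector at each of them preserves $\Z^2$ and $\Omega$. A function on $\Omega$, or on $\Lambda_N$, is called \emph{admissible} if it is odd across all these bisectors. There is no restriction if $\cV_\odd=\varnothing$. We set
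\[
\nu_p:=\begin{cases}\pi/\alpha_p&\mbox{if }p\notin\cV_\odd,\\ 2\pi/\alpha_p&\mbox{if }p\in\cV_\odd,\end{cases}\qquad\quad \nu:=\min_{p\in\cV}\nu_p .
\]
For $\psi\in E_\mu$, the integral below is a multiple of a Bessel function of order $\nu_p$ when $r$ is small. This defines the corner coefficient $c_p(\psi)$:
\begin{equation}\label{cp}
\frac2{\alpha_p}\int_0^{\alpha_p}\psi(r,\vartheta)\sin(\nu_p\vartheta)\,\rmd\vartheta=c_p(\psi)\,r^{\nu_p}\big(1+O(r^2)\big).
\end{equation}

\begin{Thm}[Radiation by the corners]\label{dark}
Assume $(\mathrm H_1)$, and suppose that all sides of $\Omega$ are dark. There are constants $G_p>0$, depending only on $\Omega$, $p$, $k$, $\beta$ and $\nu_p$, such that every admissible band-edge family with limit $\psi$ satisfies
\begin{equation}\label{darklaw}
\lim N^{2+2\nu}\,\Gamma_N=\sum_{p\in\cV,\ \nu_p=\nu}G_p\,|c_p(\psi)|^2 .
\end{equation}
In particular, if $\psi$ is the first Dirichlet eigenfunction, then $\Gamma_N\sim CN^{-2-2\pi/\alpha}$ with $C>0$ and $\alpha=\max_p\alpha_p$.
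\end{Thm}

The constant $G_p$ is the power radiated by a single infinite corner, see \eqref{Gp}.

\subsubsection{The case of the square}
For $\Omega=(0,1)^2$, the array has $(N-1)\times(N-1)$ atoms and all sides are dark. Put $\psi_{mn}(y)=2\sin(m\pi y_1)\sin(n\pi y_2)$.

\begin{Cor}\label{square}
Assume $(\mathrm H_1)$ and let $\Omega=(0,1)^2$. There are constants $C_6,C_{10}>0$, depending only on $k$ and $\beta$, with the following property. Let $1\le m\le n$ be such that $m^2+n^2$ has, up to order, no other representation as a sum of two positive squares.
\begin{enumerate}
\item If $m=n$, there is a band-edge family with limit $\psi_{mm}$, and $\Gamma_N\sim C_6\,m^4N^{-6}$.
\item If $m<n$, there are band-edge families with limits $(\psi_{mn}\pm\psi_{nm})/\sqrt2$. If $m+n$ is odd, both have $\Gamma_N^\pm\sim C_6\,m^2n^2N^{-6}$. If $m+n$ is even, then
\[
\Gamma_N^+\sim2C_6\,m^2n^2N^{-6},\qquad \Gamma_N^-\sim C_{10}\,m^2n^2(n^2-m^2)^2N^{-10}.
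\]
\end{enumerate}
These families are defined for all large $N$.
\end{Cor}

\begin{Rem}
The pairs $(1,1)$ and $(1,3)$ give the two modes of the square studied in \cite{Volkov}. Sides of direction $(1,\pm1)$ are always bright, so Theorem \ref{bright} gives the law observed there for the rotated square. Other exponents occur. For $\beta\le0$ and the triangle with vertices $(0,0),(2,0),(1,2)$, the fundamental mode has exponent $2+2\pi/\arctan2\approx7.68$ when $k<\pi/\sqrt5$, and exponent $3$ when $k>\pi/\sqrt5$.
\end{Rem}

\begin{Rem}
We do not treat $\beta=1$ with $k\le k_*$. The coefficient $\kappa$ changes sign at $k_*$, so that $M$ ceases to be a nondegenerate maximum. The computations of \cite{Volkov} place this transition near $k/2\pi=0.294$. Our results also concern only the eigenvalues near the band edge. They show that the smallest decay rate of a square is $O(N^{-10})$, but they give no lower bound for the rest of the spectrum.
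\end{Rem}

\begin{Not}
We write $f\lesssim g$ if $f\le Cg$, where $C$ may depend on $\Omega,k,\beta,\mu$ and on fixed cut-off functions and exponents, but not on $N$. We write $f\asymp g$ if also $g\lesssim f$. The norm and inner product of $\ell^2(\Z^2)$ are $\|\cdot\|$ and $(\cdot,\cdot)$. The $\ell^2$ norm over the disc $B(x,R)$ is $\|\cdot\|_{B(x,R)}$, and $\nabla u$ is the vector of forward differences. On $\T^2$, $|\xi|$ is the distance to $0$ and $\rmd\xi$ has total mass one.
\end{Not}

\section{Fourier reduction}\label{fourier}
\subsection{The reduced operator $T_N$}
For a symbol $f$ on $\T^2$, we denote by $f(D)$ the Fourier multiplier and we set $f[u,\varphi]:=\int f\,\widehat u\,\overline{\widehat\varphi}\,\rmd\xi$. For an open set $\cO$, let $X(\cO)$ be the space of finitely supported sequences that vanish outside $\cO$, and let $X_N:=X(N\Omega)$. We introduce
\[
a(\xi):=\sigma(M)-\sigma(M+\xi),\qquad \cL:=\{|\xi-M|<k\},\qquad w(\xi):=|\xi|^2\dist(\xi,\partial\cL)^{-1/2}.
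\]
Passing to envelopes moves the band edge to $0$ and the light disc to $\cL$. It transforms $\sigma(M)-H_N$ into the operator $T_N$ on $X_N$ defined by $(T_Nu,\varphi)=a[u,\varphi]$. If $T_Nu=\lambda u$ and $\|u\|=1$, the decay rate is therefore
\begin{equation}\label{rate}
\Gamma=2\Im\lambda=|u|_\rad^2,\qquad |u|_\rad^2:=2\int_\cL\Im a\,|\widehat u|^2\,\rmd\xi .
\end{equation}

\subsection{Properties of the dispersion relation}
\begin{Pro}\label{symbol}
Let $0<k<\pi$. Then $a\in L^1(\T^2)$ has the symmetries of the lattice, is smooth off $\partial\cL$, and is real outside $\overline\cL$. Near $0$ one has $a(\xi)=\kappa|\xi|^2+O(|\xi|^4)$. If $\beta\le0$, then $\kappa>0$. If $\beta=1$, then $\kappa$ has the sign of $k-k_*$ for some $0<k_*\le\sqrt{2\pi\log2}<2\pi/3$. Under $(\mathrm H_1)$:
\begin{enumerate}
\item $|a|\asymp w$ on $\T^2$ and $a\asymp w$ outside $\overline\cL$. In particular $a(M)\ne0$.
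\item For each $r>0$ there is $c_r>0$ such that $\Im a\ge c_rw$ on $\cL\setminus B(M,r)$.
\end{enumerate}
\end{Pro}

\begin{proof}
\textbf{Step 1: an integral representation.} For $q\in\R^2$ let $\gamma=(|q|^2-k^2)^{1/2}$, with $\gamma=-\rmi(k^2-|q|^2)^{1/2}$ if $|q|<k$. Set $F(q)=k^2/\gamma+\beta\gamma$ and $c_0=3\pi/((3-\beta)k^3)$. Let $g(x,z)=\rme^{\rmi k\varrho}/(4\pi\varrho)$, where $\varrho^2=|x|^2+z^2$ and $z>0$. By Weyl's plane wave formula, the Fourier transform of $g(\cdot,z)$ on $\R^2$ is $\rme^{-\gamma z}/(2\gamma)$. Hence $h_z:=-2c_0(k^2+\beta\partial_z^2)g(\cdot,z)$ has the integrable transform $-c_0F\rme^{-\gamma z}$.

As $z\to0$, $h_z\to h$ uniformly on $\Z^2\setminus\{0\}$ and $\Im h_z(0)\to-1/2$. By periodization, in the sense of distributions,
\begin{equation}\label{poisson}
\sigma(\xi)=-\lim_{z\to0}\Big(\Re h_z(0)+c_0\sum_{q\in\xi+2\pi\Z^2}F(q)\rme^{-\gamma z}\Big).
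\end{equation}
For $|q|>k$ we have
\[
F(q)\rme^{-\gamma z}=\int_0^\infty m_z(t)\rme^{-t|q|^2}\rmd t,\qquad m_z:=(k^2+\beta\partial_z^2)n_z,\qquad n_z(t):=\frac{\rme^{k^2t-z^2/4t}}{\sqrt{\pi t}},
\]
and $|m_z(t)|\lesssim(1+t)t^{-3/2}\rme^{k^2t}$ uniformly in $z$. Summing over $q$ produces
\[
\theta(t,\xi):=\sum_{q\in\xi+2\pi\Z^2}\rme^{-t|q|^2}=\frac1{4\pi t}\sum_{x\in\Z^2}\rme^{-|x|^2/4t}\rme^{\rmi\xi\cdot x}.
\]
As $t\to0$, the $\xi$-derivatives of positive order of $\theta$ are exponentially small, and those of $\rme^{-t|\xi|^2}$ are $O(t)$. Dominated convergence thus applies to these derivatives of \eqref{poisson} when $\dist(\xi,2\pi\Z^2)>k$. It also applies when $|\xi|<\pi$, once the term $q=\xi$ is removed. So $\sigma$ is real and smooth in the first region, and
\begin{equation}\label{sing}
a(M+q)-c_0F(q)\quad\mbox{is real and smooth for }|q|<\pi .
\end{equation}
Moreover, for $\xi\notin\overline\cL$,
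\begin{equation}\label{ewald}
a(\xi)=c_0\int_0^\infty m_0(t)\big(\theta(t,M+\xi)-\theta(t,M)\big)\rmd t,\qquad m_0(t)=\frac{\rme^{k^2t}}{\sqrt\pi\,t^{3/2}}\Big(k^2t-\frac\beta2\Big).
\end{equation}
The form of the expansion at $0$ follows from the symmetries of $h$.

\medskip\noindent
\textbf{Step 2: a nondegenerate local maximum at $M$ is global.} Jacobi's triple product gives
\[
\theta(t,M+\xi)=\theta(t,M)\prod_{j=1,2}\ \prod_{n\ge1}(1+Y_{jn}),\qquad Y_{jn}=\frac{\sin^2(\xi_j/2)}{\sinh^2((2n-1)/8t)} .
\]
Let $S(\xi)=4\sum_j\sin^2(\xi_j/2)$. Then $\theta(t,M+\xi)-\theta(t,M)=S(\xi)A(t)Q(t,\xi)$, where
\[
A(t)=\tfrac14\Delta_\xi\theta(t,M)>0,\qquad Q=\frac{\prod(1+Y_{jn})-1}{\sum Y_{jn}}\ge1 .
\]
In particular $\kappa=c_0\int m_0A\,\rmd t$. The derivative of $Q$ with respect to one of the $Y_{jn}$ has the sign of $1-P(1-Y)$, where $P$ and $Y$ are the product and the sum taken over the other indices. This is nonnegative, since $P\le\rme^Y$. Hence $Q$ is nondecreasing in $t$.

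If $\beta\le0$, then $m_0>0$, so that $\kappa>0$ and $a\ge\kappa S$. If $\beta=1$, then $m_0$ has the sign of $t-t_0$, with $t_0=1/(2k^2)$. Thus $m_0(t)Q(t,\xi)\ge m_0(t)Q(t_0,\xi)$. In all cases,
\begin{equation}\label{global}
\kappa>0\quad\Longrightarrow\quad a\ge\kappa S\ \mbox{ outside }\overline\cL .
\end{equation}

\noindent
\textbf{Step 3: the sign of $\kappa$ when $\beta=1$.} We use the classical identities of Gauss and Jacobi
\[
\Theta(s):=\sum_{x\in\Z^2}(-1)^{x_1+x_2}\rme^{-s|x|^2}=\prod_{n\ge1}\tanh^2\frac{ns}2=1-2\sum_{n\ge1}\frac{(-1)^{n-1}}{\cosh ns}.
\]
They show that $\rmd\Theta$ is a probability measure on $(0,\infty)$, with mean $\int_0^\infty(1-\Theta)\,\rmd s=\pi\log2$. With $s=1/4t$ we have $A(t)=\Theta'(s)/(16\pi t)$. So $\kappa$ is a positive multiple of $\int f_k\,\rmd\Theta$, where
\[
f_k(s)=\sqrt s\,\rme^{k^2/4s}\Big(\frac{k^2}{2s}-1\Big)=-\sqrt s+\sum_{j\ge1}\frac{2j-1}{j!}\Big(\frac{k^2}4\Big)^js^{1/2-j}.
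\]
The integral is continuous and strictly increasing in $k\in[0,\pi]$, and negative at $k=0$. Since $f_k$ is convex, it is at least $f_k(\pi\log2)$, which is positive for $k^2>2\pi\log2$. We let $k_*$ be its unique zero.

\medskip\noindent
\textbf{Step 4: the light disc.} By \eqref{sing}, $|a|\asymp\dist(\cdot,\partial\cL)^{-1/2}$ near $\partial\cL$, and
\[
\Im a(M+q)=c_0\,\frac{(1-\beta)k^2+\beta|q|^2}{(k^2-|q|^2)^{1/2}}\qquad(|q|<k).
\]
In view of \eqref{global}, it remains to prove that $a(M)\ne0$ when $\beta=1$. In that case $F(0)=0$ and $m_z=\partial_tn_z$. Writing $q=\pi(x_1+x_2,x_1-x_2)$ shows that $\theta(t,0)-\theta(t,M)=\Theta(2\pi^2t)$. Hence, by \eqref{poisson} and an integration by parts,
\[
a(M)=c_0\lim_{z\to0}\int_0^\infty\partial_tn_z\,\big(\Theta(2\pi^2t)-1\big)\rmd t=-2\pi^2c_0\int_0^\infty n_0(t)\,\Theta'(2\pi^2t)\,\rmd t<0.\qedhere
\]
\end{proof}

From now on we assume $(\mathrm H_1)$.

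\subsection{A self-adjoint comparison operator}
Fix $k'\in(k,\pi)$ such that $k'|\tau|<\pi$ for every dark side. Let $0\le\chi\le1$ be smooth, radial about $M$, supported in $B(M,k')$ and equal to $1$ near $\overline\cL$. We set
\[
b:=(1-\chi)a+\chi,\qquad a^\sharp:=(a-1)\mathbf 1_{B(M,k')} .
\]
The symbol $b$ is smooth and real, and it has the symmetries of the lattice. It satisfies $b\asymp|\xi|^2$ and equals $a$ near $0$. Moreover
\begin{equation}\label{split}
a[u,\varphi]=b[u,\varphi]+a^\sharp[\chi(D)u,\varphi],\qquad|a^\sharp|\lesssim w .
\end{equation}
We denote by $T_N^b$ the positive self-adjoint operator on $X_N$ associated with $b$. We shall use the norms
\[
\|u\|_w^2:=w[u,u],\qquad\|f\|_*:=\sup_{0\ne\varphi\in X_N}\frac{|(f,\varphi)|}{\|\varphi\|_w}.
\]
Since $w\in L^1$ and $w\gtrsim|\xi|^2$, we have
\begin{equation}\label{norms}
\|\nabla u\|+|u|_\rad\lesssim\|u\|_w\lesssim\|u\|_{\ell^1},\qquad|u|_\rad=|\chi(D)u|_\rad .
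\end{equation}
On $X_N$, Poincar\'e's inequality gives $\|u\|\lesssim N\|u\|_w$ and $\|f\|_*\lesssim N\|f\|$.

\section{Modal analysis}\label{modal}
\subsection{A uniform resolvent estimate}
When $\beta=1$ the symbol $a$ takes real values of both signs, and no rotation makes its real part positive. The next estimate takes the place of coercivity.

\begin{Lem}\label{infsup}
For $N$ large and $u\in X_N$, one has $\|u\|_w\lesssim\|T_Nu\|_*$. Similarly, for $p\in\cV$ and $u\in X(K_p)$,
\[
\|u\|_w\lesssim\sup_{0\ne\varphi\in X(K_p)}|a[u,\varphi]|/\|\varphi\|_w ,
\]
and the same holds with $\overline a$ in place of $a$.
\end{Lem}

\begin{proof}
\textbf{Step 1: a test function concentrated near $M$.} For each $p$ choose a basis $(e,e')$ of $\Z^2$ contained in $K_p$, and set
\[
P_p(\xi)=\tfrac14\big(1+\rme^{-\rmi(\xi-M)\cdot e}\big)\big(1+\rme^{-\rmi(\xi-M)\cdot e'}\big).
\]
Then $P_p(M)=1$ and $|P_p|<1$ elsewhere. The operator $P_p(D)$ is a combination of translations by $0,e,e',e+e'$, so it preserves $X(Np+K_p)$. Choose $\eta_p\in C_c^\infty(\R^2)$, with sum $1$ on $\overline\Omega$, such that $\eta_p$ vanishes near the closed sides that do not contain $p$. For $u\in X_N$ with $\|u\|_w=1$, put
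\[
\varphi_n:=\sum_{p\in\cV}P_p(D)^n\big(\eta_p(\cdot/N)u\big).
\]
For fixed $n$ and large $N$, we have $\varphi_n\in X_N$. By Lemma \ref{cutoff}, $\|\eta_p(\cdot/N)u\|_w\lesssim1$. Hence $\|\varphi_n\|_w\lesssim1$ uniformly in $n$.

\medskip\noindent
\textbf{Step 2: the estimate.} Let $\varepsilon=\|T_Nu\|_*$, which we may assume to be at most $1$, and let $\delta>0$. Choose $n$ so that $|P_p|^n\le\delta$ outside $\cL$. Then choose $r<k/2$ so that $|P_p^n-1|+|a-a(M)|\le\delta$ on $B(M,r)$. Since $\Im a[u,u]\le\varepsilon$, Proposition \ref{symbol} gives
\[
\int_{\cL\setminus B(M,r)}w|\widehat u|^2\le C_\delta\,\varepsilon .
\]
We split $a[u,\varphi_n]=O(\varepsilon)$ into three integrals. The exterior of $\cL$ contributes $O(\delta)$. The set $\cL\setminus B(M,r)$ contributes at most $C_\delta\varepsilon^{1/2}$ in modulus. The disc $B(M,r)$ contributes $a(M)\int_{B(M,r)}|\widehat u|^2+O(\delta)$. As $a(M)\ne0$, we obtain
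\[
\int_\cL w|\widehat u|^2\le C\delta+C_\delta\,\varepsilon^{1/2},
\]
with $C$ independent of $\delta$. Since $a\asymp w$ outside $\overline\cL$, the inequality $\Re a[u,u]\le\varepsilon$ now gives a bound of the same form for $\|u\|_w^2=1$. Fixing $\delta$ small yields $\varepsilon\gtrsim1$.

In a sector one takes $\varphi_n=P_p(D)^nu$. The argument for $\overline a$ is identical.
\end{proof}

Let $\cX_p$ be the completion of $X(K_p)$ for $\|\cdot\|_w$. By \eqref{norms}, its elements are sequences $z$ that vanish outside $K_p$ and satisfy
\begin{equation}\label{growth}
|z(x)|\lesssim|x|^{1/2}\|z\|_w .
\end{equation}
Away from $0$, the distribution $\widehat z$ is a function in $L^2(w\,\rmd\xi)$. By Lemma \ref{infsup}, the bounded operator defined by $a$ on $\cX_p$ and its adjoint are both bounded below. So this operator is invertible. In particular, for each $f\in\ell^1(\Z^2)$ there is a unique $z\in\cX_p$ such that
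\begin{equation}\label{sectorpb}
a[z,\varphi]=-a^\sharp[f,\varphi],\qquad\forall\,\varphi\in\cX_p .
\end{equation}

\subsection{The limit spectral problem}
We use two standard facts. The first is Rellich's theorem, applied to piecewise bilinear interpolants.
\begin{itemize}
\item[(C)] Suppose that $R_n\to\infty$ and that $\|u_n\|_{B(0,tR_n)}+R_n\|\nabla u_n\|_{B(0,tR_n)}$ is bounded for each $t$. Then a subsequence of $J_{R_n}u_n$ converges in $L^2_{\rm loc}$ to an element of $H^1_{\rm loc}(\R^2)$.
\end{itemize}
For sequences in $X_N$ and $R=N$, the convergence holds in $L^2$ and the limit belongs to $H^1_0(\Omega)$.

The second is consistency. For a continuous function $\phi$, we write $\phi^N(x):=N^{-1}\phi(x/N)$. If $\phi\in C_c^\infty(\Omega)$, then $|\widehat{\phi^N}(\xi)|\lesssim N(1+N|\xi|)^{-n}$ for every $n$. Hence $\|\phi^N\|_w\lesssim N^{-1}$. Since $a-\kappa S$ is integrable and is $O(|\xi|^4)$ near $0$, we also have
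\begin{equation}\label{weak}
u_N\in X_N,\quad J_Nu_N\to V\ \mbox{in }L^2\quad\Longrightarrow\quad N^2a[u_N,\phi^N]\to-\kappa\int V\,\overline{\Delta\phi}\,\rmd y .
\end{equation}
The same holds for $b$. Below, $J_N$ is restricted to $X_N$ and $\Delta_\Omega^{-1}$ is extended by zero to $L^2(\R^2)$.

\begin{Lem}\label{normres}
The operators $J_N(N^2T_N)^{-1}J_N^*$ and $J_N(N^2T^b_N)^{-1}J_N^*$ converge in norm to $(-\kappa\Delta_\Omega)^{-1}$.
\end{Lem}

\begin{proof}
Let $f_N\rightharpoonup f$ weakly in $L^2$, along any subsequence, and let $u_N=(N^2T_N)^{-1}J_N^*f_N$. Lemma \ref{infsup} gives $\|u_N\|_w\lesssim N^{-1}$. By (C) and \eqref{weak}, $J_Nu_N$ converges strongly to $(-\kappa\Delta_\Omega)^{-1}f$. Since $\Delta_\Omega^{-1}$ is compact, this implies convergence in norm. For $T_N^b$ one uses $\|\nabla u\|^2\lesssim b[u,u]$ instead of Lemma \ref{infsup}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{location}]
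Norm convergence implies norm convergence of the Riesz projectors associated with a small circle around $1/(\kappa\mu)$, see \cite[Chapter IV]{Kato}. Their ranks are thus eventually equal to $\dim E_\mu$. Conversely, if $T_Nu_N=\lambda_Nu_N$ with $\|u_N\|=1$ and $\lambda_N=O(N^{-2})$, then $\|u_N\|_w\lesssim N^{-1}$. We conclude by (C) and \eqref{weak}.
\end{proof}

The following lemma inverts $T_N-\lambda_N$ modulo an approximate eigenspace.

\begin{Lem}\label{stab}
Let $N^2\lambda_N\to\kappa\mu$. Let $\Pi_N$ be the orthogonal projector onto a subspace $F_N\subset X_N$. Assume that $J_N\Pi_NJ_N^*$ converges in norm to the orthogonal projector onto $E_\mu$. Then, for $N$ large,
\[
\|v\|_w+N\|f\|\lesssim\|(T_N-\lambda_N)v-f\|_*+N^{-1}\|\Pi_Nv\|,\qquad\forall\,v\in X_N,\ f\in F_N .
\]
\end{Lem}

\begin{proof}
Otherwise there are $v_N,f_N$, along a subsequence, such that
\[
N\|v_N\|_w+N^2\|f_N\|=1,\qquad N\|(T_N-\lambda_N)v_N-f_N\|_*+\|\Pi_Nv_N\|\to0 .
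\]
We may assume that $J_Nv_N\to V\in H_0^1(\Omega)$ and $N^2J_Nf_N\to f\in E_\mu$, strongly in $L^2$. Then $V\perp E_\mu$, and \eqref{weak} gives $-\kappa(\Delta+\mu)V=f$. Pairing with $f$ shows that $f=0$, and then $V=0$. Thus $\|v_N\|+N^2\|f_N\|\to0$. By Lemma \ref{infsup},
\[
N\|v_N\|_w\lesssim o(1)+N^2|\lambda_N|\,\|v_N\|+N^2\|f_N\|\to0 ,
\]
which is a contradiction.
\end{proof}

\subsection{Main lines of the analysis}
By \eqref{rate}, we only need $\widehat u_N$ on the light disc. We write $u_N=\Pi_Nu_N+v_N$ and estimate $v_N$ by Lemma \ref{stab}. The choice of $F_N$ depends on the polygon.
\begin{itemize}
\item[(a)] If a side is bright, we take samples of the Dirichlet eigenfunctions. Their residual is $O(N^{-3/2})$, which is the size of the radiated amplitude.
\item[(b)] If all sides are dark, that residual is much too large. We take instead exact eigenvectors of $T_N^b$. They contain the boundary layers along the sides to all orders, and we never compute these layers. By \eqref{split}, their residual involves only $\chi(D)\Pi_Nu_N$. We show that this sequence is concentrated at the corners and has size $N^{-1-\nu}$.
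\end{itemize}
In both cases the lower bound comes from a uniqueness theorem. The limit profile of the mode lives on a half-line or in a convex sector, so its Fourier transform cannot vanish on an open set.

\section{Asymptotic analysis near a corner}\label{corner}
\subsection{Orientation}
We fix a vertex $p$ and study the eigenvectors of $T_N^b$ at all scales $1\le R\lesssim N$ around $Np$. We shall define a coefficient $\ell_R$ that measures their component along
\[
\Psi:=r^{\nu_p}\sin(\nu_p\vartheta)\,\mathbf 1_{K_p}
\]
at scale $R$. Lemma \ref{drift} shows that $\ell_R$ is almost independent of $R$. Lemma \ref{apriori} shows that it controls the whole solution.

Let $\zeta$ be smooth, equal to $0$ on $(0,1]$ and to $1$ on $[2,\infty)$. In $K_p$ we set
\[
Z:=-(\nu_p\alpha_p)^{-1}r^{-\nu_p}\sin(\nu_p\vartheta),\qquad\Phi:=\Delta\big(\zeta(r)Z\big),
\]
and we extend both functions by zero. The function $\Phi$ is supported in $1\le r\le2$, and in $K_p$ it is the product of a radial function and $\sin(\nu_p\vartheta)$. Green's formula gives $\int\Phi\Psi\,\rmd y=1$. We define
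\[
\ell_R(u):=R^{-2-\nu_p}\sum_xu(x)\Phi(x/R),\qquad \mathfrak m_R(u):=\sup_{R'\ge R}\ (R')^{-1-\nu_p}\|u\|_{B(0,R')} .
\]
Note that $|\ell_R(u)|\lesssim\mathfrak m_R(u)$ and that $\mathfrak m_R(u)$ is nonincreasing in $R$.

\begin{Def}
A corner solution of range $L\in(0,\infty]$ is a sequence $u$ that vanishes outside $K_p$, has $\mathfrak m_1(u)<\infty$, and satisfies $(b(D)-\lambda)u=0$ in $K_p\cap B(0,L)$ for some $0\le\lambda\le L^{-2}$. If $p\in\cV_\odd$, we also require $u$ to be odd across the bisector.
\end{Def}

For such a sequence, the Caccioppoli inequality of Lemma \ref{cacc} gives
\begin{equation}\label{grad}
\|\nabla u\|_{B(0,R)}\lesssim R^{\nu_p}\,\mathfrak m_R(u),\qquad1\le R\le L/3 .
\end{equation}

\subsection{Estimates of the corner solutions}
\begin{Lem}\label{drift}
If $u$ is a corner solution of range $L$ and $1\le R\le R'\le L/100$, then
\[
|\ell_R(u)-\ell_{R'}(u)|\lesssim\big(R^{-1/2}+(R'/L)^2\big)\,\mathfrak m_R(u).
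\]
In particular, $\ell_\infty(u):=\lim_{R\to\infty}\ell_R(u)$ exists when $L=\infty$.
\end{Lem}

\begin{proof}
By dyadic summation we may assume $R'\le2R$. Let $\phi=(\zeta(r/R)-\zeta(r/R'))Z$. This real function is supported in $r\le4R$, and by homogeneity
\[
\ell_R(u)-\ell_{R'}(u)=\sum_{x\in K_p}u(x)\Delta\phi(x).
\]
The equation gives $|(u,b(D)\phi)|=\lambda|(u,\phi)|\lesssim(R/L)^2\,\mathfrak m_R(u)$. It remains to pair $u$ with $e:=b(D)\phi+\kappa\Delta\phi$ on $K_p$.

Let $d$ be the distance to $\partial K_p$. Lemma \ref{consist}, applied to $R^{1+\nu_p}\phi$, gives $|e|\lesssim R^{-1-\nu_p}d^{-3}$. By Lemma \ref{trace} and \eqref{grad},
\[
\sum_{x\in K_p\cap B(0,8R)}|u\,e|\lesssim R^{-1/2-\nu_p}\|\nabla u\|_{B(0,32R)}\lesssim R^{-1/2}\,\mathfrak m_R(u).
\]
For $|x|\ge8R$, the rapid decay of the kernel of $b(D)$ gives $|e(x)|\lesssim|x|^{-n}$ for every $n$. These points contribute $O(R^{-1}\mathfrak m_R(u))$.
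\end{proof}

\begin{Lem}\label{apriori}
Let $u$ be a corner solution of range $L$. If $L$ is finite and large enough, then $\mathfrak m_1(u)\lesssim L^{-1-\nu_p}\|u\|$. If $L=\infty$, then $\mathfrak m_1(u)\lesssim|\ell_\infty(u)|$.
\end{Lem}

\begin{proof}
\textbf{Step 1: an estimate at one scale.} Let $C_1=\|\Psi\|_{L^2(B(0,1))}$. We claim that, for $R_0$ large enough, all corner solutions satisfy
\begin{equation}\label{onescale}
R^{-1-\nu_p}\|u\|_{B(0,R)}\le C_1|\ell_R(u)|+\tfrac14\mathfrak m_R(u),\qquad R_0\le R\le L/R_0 .
\end{equation}
Otherwise there are counterexamples $u_n$ with $R_n\to\infty$, $L_n/R_n\to\infty$ and $\mathfrak m_{R_n}(u_n)=1$. By \eqref{grad} and (C), a subsequence of $R_n^{-1-\nu_p}J_{R_n}u_n$ converges in $L^2_{\rm loc}$ to some $V\in H^1_{\rm loc}(\R^2)$. The limit vanishes outside $K_p$, and $\|V\|_{L^2(B(0,t))}\le t^{1+\nu_p}$ for $t\ge1$. For $\phi\in C_c^\infty(K_p)$ and every $j$, Taylor's formula gives
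\[
R^2b(D)\big(\phi(\cdot/R)\big)(x)+\kappa(\Delta\phi)(x/R)=O\big(R^{-2}(1+|x|/R)^{-j}\big).
\]
Testing the equation against $\phi(\cdot/R_n)$ thus shows that $V$ is harmonic in $K_p$.

By separation of variables, $V=\sum_{j\ge1}A_jr^{j\pi/\alpha_p}\sin(j\pi\vartheta/\alpha_p)$ in $K_p$. Negative powers are excluded because $V\in H^1_{\rm loc}$. The growth bound removes the exponents larger than $\nu_p$. If $p\in\cV_\odd$, oddness removes $j=1$. Thus $V=c\Psi$ for some $c$, and $\ell_{R_n}(u_n)\to c$. The failure of \eqref{onescale} gives in the limit $C_1|c|\ge C_1|c|+\frac14$, which is absurd.

\medskip\noindent
\textbf{Step 2: conclusion.} Take $R_0\ge100$. Let $R_0^2\le L<\infty$ and $R_1=L/R_0$. For $R_0\le R\le R_1$, Lemma \ref{drift} gives
\[
|\ell_R(u)|\le C\,\mathfrak m_{R_1}(u)+CR_0^{-1/2}\,\mathfrak m_{R_0}(u),
\]
with $C$ independent of $R_0$. We fix $R_0$ large and insert this in \eqref{onescale}. We obtain $\mathfrak m_{R_0}(u)\le C'\mathfrak m_{R_1}(u)+\frac12\mathfrak m_{R_0}(u)$. The first assertion follows, since $\mathfrak m_1(u)\le R_0^{1+\nu_p}\mathfrak m_{R_0}(u)$ and $\mathfrak m_{R_1}(u)\le R_1^{-1-\nu_p}\|u\|$. If $L=\infty$, the same argument applies with $|\ell_\infty(u)|$ in place of $\mathfrak m_{R_1}(u)$.
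\end{proof}

\subsection{The corner profile}
We now consider sequences $u_N\in X_N$, odd across the bisector at $Np$ if $p\in\cV_\odd$, such that
\begin{equation}\label{bfamily}
T_N^bu_N=\lambda^b_Nu_N,\qquad\|u_N\|\le1,\qquad N^2\lambda^b_N\to\kappa\mu,\qquad J_Nu_N\to\psi\in E_\mu .
\end{equation}

\begin{Pro}\label{profile}
There is a unique corner solution $V_p$ of infinite range with $\ell_\infty(V_p)=1$. Under \eqref{bfamily}, the sequences $\widetilde u_N:=N^{1+\nu_p}u_N(Np+\cdot)$ satisfy
\[
\mathfrak m_1(\widetilde u_N)\lesssim1,\qquad\widetilde u_N\to c_p(\psi)V_p\quad\mbox{pointwise}.
\]
Moreover there is such a sequence, for some $\mu$, with $c_p(\psi)\ne0$.
\end{Pro}

\begin{proof}
By Lemma \ref{apriori}, a corner solution of infinite range is determined by $\ell_\infty$. As $\Omega$ is convex, $\widetilde u_N$ is a corner solution of range $cN$ for some small $c>0$. The same lemma gives $\mathfrak m_1(\widetilde u_N)\lesssim1$. Hence each subsequence has a pointwise limit point $V$. By dominated convergence, $V$ is a corner solution of infinite range.

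For small fixed $\delta>0$, \eqref{cp} gives
\[
\lim_N\ell_{\delta N}(\widetilde u_N)=\delta^{-\nu_p}\int\psi(p+\delta y)\Phi(y)\,\rmd y=c_p(\psi)+O(\delta^2).
\]
Lemma \ref{drift} with $R'=\delta N$ then yields $|\ell_R(V)-c_p(\psi)|\lesssim R^{-1/2}+\delta^2$. Therefore $\ell_\infty(V)=c_p(\psi)$.

It remains to find one sequence with $c_p(\psi)\neq0$, which also proves that $V_p$ exists. If $p\notin\cV_\odd$, let $\psi$ be the first eigenfunction of $\Omega$. If $p\in\cV_\odd$, let it be the odd extension of the first eigenfunction of one half of $\Omega$. The integrand in \eqref{cp} then has constant sign, so $c_p(\psi)\ne0$. The eigenvalue is simple in its symmetry class, and the reflection commutes with $T_N^b$. Lemma \ref{normres} thus provides eigenvectors that satisfy \eqref{bfamily}.
\end{proof}

\section{Estimates along the sides}\label{sides}
\subsection{The case of dark sides}
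For a side of direction $\tau$, we write $\delta_\tau u:=u(\cdot+\tau)-u$.

\begin{Lem}\label{darkside}
Assume that all sides are dark, and let $p$ and $u_N$ be as in \eqref{bfamily}. If $Np$ is a vertex of $N\Omega$ closest to $x\in\Z^2$, then for every $n$
\[
|\chi(D)u_N(x)|\lesssim N^{-1-\nu_p}(1+|x-Np|)^{-n}.
\]
Consequently $f_p:=\chi(D)V_p$ is rapidly decreasing.
\end{Lem}

\begin{proof}
Let $\rho=|x-Np|$. For bounded $\rho$, the estimate follows from Proposition \ref{profile}. So let $\rho$ be large and put $R=c\rho$, with $c>0$ small. With the notation of Lemma \ref{cacc} and $q=1+\nu_p$, Proposition \ref{profile} gives
\[
[u_N]_{x,R}\lesssim(R/N)^{1+\nu_p}.
\]
It therefore suffices to prove that $|\chi(D)u_N(x)|\lesssim R^{-n}[u_N]_{x,R}$ for every $n$. If $B(x,R)$ does not meet $N\Omega$, this follows from the decay of the kernel of $\chi(D)$.

Otherwise $R\lesssim N$, so $\lambda_N^b\lesssim R^{-2}$. For $c$ small, $B(x,R)$ contains no vertex and meets at most one side. Let $\tau$ be the direction of that side, or of any side if there is none. In $B(x,R)$, the polygon coincides with a set that is invariant under translation by $\tau$. Hence, for $j\le n$, at each point of $B(x,R/2)$ either $\delta_\tau^ju_N$ or $(b(D)-\lambda_N^b)\delta_\tau^ju_N$ vanishes. With $R_j=8^{-j-1}R$, Lemma \ref{cacc} gives
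\[
\|\delta_\tau^{j+1}u_N\|_{B(x,R_{j+1})}\lesssim\|\nabla\delta_\tau^ju_N\|_{B(x,2R_{j+1})}\lesssim R^{-1}\|\delta_\tau^ju_N\|_{B(x,R_j)}+R^{-n}[u_N]_{x,R}.
\]
By induction, $\|\delta_\tau^nu_N\|_{B(x,R_n)}\lesssim R^{-n}[u_N]_{x,R}$.

Since $M\cdot\tau$ is an odd multiple of $\pi$ and $k'|\tau|<\pi$, the function $\rme^{\rmi\xi\cdot\tau}-1$ does not vanish on the support of $\chi$. Thus
\[
\chi(D)u_N=\chi_n(D)\delta_\tau^nu_N,\qquad\chi_n:=(\rme^{\rmi\xi\cdot\tau}-1)^{-n}\chi\in C^\infty(\T^2).
\]
The kernel of $\chi_n(D)$ is rapidly decreasing, and the desired bound follows. For the last assertion, let $N\to\infty$ along a sequence with $c_p(\psi)\ne0$.
\end{proof}

\subsection{The case of arbitrary sides}
\begin{Lem}\label{sample}
Assume $(\mathrm H_2)$. For $\psi$ in a bounded subset of $E_\mu$, the samples $\psi^N=N^{-1}\psi(\cdot/N)$ satisfy
\[
\|\chi(D)\psi^N\|_w+\|(T_N-\kappa\mu N^{-2})\psi^N\|_*\lesssim N^{-3/2}.
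\]
\end{Lem}

\begin{proof}
Fix $\nu_0\in(1,2)$ with $\nu_0\le\pi/\alpha_p$ for all $p$. Let $r$ be the distance to $\cV$. The Bessel expansions at the vertices give $|\psi|\lesssim r^{\nu_0}$. Odd reflection across the sides and interior estimates then give $|\partial^j\psi|\lesssim r^{\nu_0-j}$ in $\Omega$. In particular $\psi$ is Lipschitz on $\R^2$, and $N^2\psi^N$ satisfies the assumptions of Lemma \ref{consist}. That lemma and Lemma \ref{trace} give
\[
\|(T_N^b-\kappa\mu N^{-2})\psi^N\|_*\lesssim N^{-2}N^{1/2}.
\]
By \eqref{split}, it remains to bound $\|\chi(D)\psi^N\|_w$. Let $g=S(D)\psi^N$, which is the five-point Laplacian of $-\psi^N$. Since $S\gtrsim1$ on the support of $\chi$, it is enough to prove $\|g\|_w\lesssim N^{-3/2}$.

We have $|g|\lesssim N^{-2}$ everywhere. Let $\rho$ be the distance to $N\cV$, and split the support of $g$ into three parts.
\begin{itemize}
\item The points with $\rho\le C_0$, where $C_0$ is a large constant, contribute $O(N^{-2})$ by \eqref{norms}.
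\item At the other points whose distance to $\partial(N\Omega)$ exceeds $1$, we have $|g|\lesssim N^{-3}(\rho/N)^{\nu_0-2}$. This part has $\ell^2$ norm $O(N^{-2})$. By Lemma \ref{cutoff}, it contributes $O(N^{-7/4})$.
\item The remaining points form a bounded number of rows $\{x_0+j\tau\}$ of length $O(N)$, each running along a side of direction $\tau$.
\end{itemize}
Near a point of such a row, the function $\delta_\tau\psi^N$ on $\R^2$ vanishes outside $N\Omega$, and its Lipschitz constant is $O(N^{-3}(\rho/N)^{\nu_0-2})$. The same bound holds for $\delta_\tau g$. As $\nu_0>1$, the total variation of $g$ along the row is $O(N^{-2})$. By summation by parts, the Fourier transform of the restriction of $g$ to the row is
\[
O\big(N^{-2}\min(N,|\rme^{\rmi\xi\cdot\tau}-1|^{-1})\big).
\]
By $(\mathrm H_2)$, the closed line $\{\xi\cdot\tau=0\}$ of $\T^2$ is nowhere tangent to $\partial\cL$. The integral of $w$ over $\{\xi\cdot\tau=t\}$ is therefore bounded for small $t$. It follows that
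\[
\int w\,\min(N,|\rme^{\rmi\xi\cdot\tau}-1|^{-1})^2\,\rmd\xi\lesssim N ,
\]
and each row contributes $O(N^{-3/2})$.
\end{proof}

\section{Proof of the main theorems}\label{proofs}
In this section $u_N$ denotes the envelopes of a band-edge family with limit $\psi\in E_\mu$, and $T_Nu_N=\lambda_Nu_N$.

\subsection{Proof of Theorem \ref{bright} (radiation by the sides)}
\textbf{Step 1: the upper bound.} The spaces $F_N=\{\phi^N:\phi\in E_\mu\}$ satisfy the assumption of Lemma \ref{stab}. Write $u_N=(\psi_N)^N+v_N$ with $\psi_N\in E_\mu$ and $v_N\perp F_N$. Then $\psi_N\to\psi$, and
\[
(T_N-\lambda_N)v_N=-(T_N-\kappa\mu N^{-2})(\psi_N)^N\quad\mbox{modulo }F_N .
\]
Lemmas \ref{stab} and \ref{sample} give
\begin{equation}\label{vbright}
\|v_N\|_w\lesssim N^{-3/2}.
\end{equation}
By \eqref{rate}, \eqref{norms} and Lemma \ref{sample}, we obtain $\Gamma_N\lesssim N^{-3}$.

\medskip\noindent
\textbf{Step 2: the lower bound.} After a translation, we may assume that $\{s\tau:0<s<l\}$ is a bright side. Complete $\tau$ to a basis $(\tau,\tau')$ of $\Z^2$, with $\tau'$ pointing into $\Omega$. On $\T^2$ we use the coordinates $t=\xi\cdot\tau$ and $t'=\xi\cdot\tau'$. By $(\mathrm H_2)$, either $\tau_1+\tau_2$ is even or $k|\tau|>\pi$. In both cases the line $t=0$ meets $\cL$. Hence $\Im a\gtrsim1$ on some open rectangle $(-t_0,t_0)\times I$.

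By unique continuation, $\partial_{\tau'}\psi$ does not vanish identically on the side. Choose $\eta\in C_c^\infty(0,l)$ with $\int\eta(s)\,\partial_{\tau'}\psi(s\tau)\,\rmd s=1$, and average along the side:
\[
\mathcal A_Nf(n):=N\sum_{j\in\Z}\eta(j/N)f(j\tau+n\tau'),\qquad n\in\Z .
\]
By convexity, $\mathcal A_Nf(n)=0$ for $f\in X_N$ and $n\le0$. For $n>0$, the numbers $\mathcal A_N(\psi_N)^N(n)$ are $O(n)$ uniformly in $N$, and they tend to $n$. By the Cauchy--Schwarz inequality and \eqref{vbright},
\[
\sum_n|\mathcal A_Nv_N(n+1)-\mathcal A_Nv_N(n)|^2\lesssim N^3\|\nabla v_N\|^2\lesssim1 ,
\]
so $|\mathcal A_Nv_N(n)|\lesssim\sqrt n$.

Suppose that $N^3\Gamma_N\to0$ along a subsequence. After a further extraction, $\mathcal A_Nu_N$ converges pointwise, with a uniform bound $O(n)$, to a sequence $W$ supported in $n>0$. It satisfies $W(n)=n+O(\sqrt n)$, so $W\ne0$. On the other hand,
\[
\widehat{\mathcal A_Nu_N}(t')=\frac N{2\pi}\int_{-\pi}^\pi\widehat u_N(t,t')\,\mathcal E_N(t)\,\rmd t,\qquad\mathcal E_N(t):=\sum_j\eta(j/N)\rme^{\rmi jt}.
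\]
Here $\|\mathcal E_N\|_{L^2}\lesssim N^{1/2}$, and $\mathcal E_N=O(N^{-2})$ for $t_0\le|t|\le\pi$. By \eqref{rate},
\[
\|\widehat{\mathcal A_Nu_N}\|_{L^2(I)}\lesssim N^{3/2}\,\Gamma_N^{1/2}+N^{-1}\to0 .
\]
So $\widehat W$ vanishes on $I$, which contradicts Lemma \ref{unique}.\qed

\subsection{Proof of Theorem \ref{dark} (radiation by the corners)}
\textbf{Step 1: the constants $G_p$.} By Lemma \ref{darkside}, $f_p=\chi(D)V_p$ belongs to $\ell^1$. Let $z_p\in\cX_p$ be the solution of \eqref{sectorpb} with $f=f_p$. The sequence $W_p:=V_p+z_p$ has polynomial growth and vanishes outside $K_p$. On $\cL$ we have $\widehat W_p=\widehat f_p+\widehat z_p\in L^2(w\,\rmd\xi)$. We define
\begin{equation}\label{Gp}
G_p:=2\int_\cL\Im a\,|\widehat W_p|^2\,\rmd\xi .
\end{equation}
By \eqref{growth}, $\ell_R(z_p)=O(R^{1/2-\nu_p})\to0$. Hence $\ell_R(W_p)\to1$ and $W_p\ne0$. By Lemma \ref{unique}, $\widehat W_p$ does not vanish identically on $\cL$. As $\Im a>0$ almost everywhere on $\cL$, we get $G_p>0$.

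\medskip\noindent
\textbf{Step 2: the main part of the eigenvector.} Let $\Pi_N$ be the spectral projector of $T_N^b$ for the eigenvalues $\lambda$ such that $N^2\lambda$ lies in a small fixed neighbourhood of $\kappa\mu$. Let $F_N$ be its range. By Lemma \ref{normres}, the assumption of Lemma \ref{stab} holds. Write $u_N=\Pi_Nu_N+v_N$.

The vector $\Pi_Nu_N$ is the sum of its components in at most $\dim E_\mu$ eigenspaces of $T_N^b$. These components are admissible, since $T_N^b$ commutes with the reflections. To prove \eqref{darklaw} we may pass to subsequences. So we may assume that each component satisfies \eqref{bfamily}, and the limits add up to $\psi$.

We apply Proposition \ref{profile} and Lemma \ref{darkside} to each component, and we use dominated convergence on the set of points closest to each vertex. The vertices with $\nu_p>\nu$ are negligible. Writing $\sum'$ for the sum over the vertices with $\nu_p=\nu$, we find
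\begin{equation}\label{l1}
e_N:=N^{1+\nu}\chi(D)\Pi_Nu_N-{\sum}'c_p(\psi)f_p(\cdot-Np)\longrightarrow0\quad\mbox{in }\ell^1(\Z^2).
\end{equation}
By \eqref{norms}, $\|e_N\|_w\to0$.

\medskip\noindent
\textbf{Step 3: the remainder.} By \eqref{split}, for $\varphi\in X_N$,
\[
((T_N-\lambda_N)v_N-g_N,\varphi)=-a^\sharp[\chi(D)\Pi_Nu_N,\varphi],\qquad g_N:=(\lambda_N-T_N^b)\Pi_Nu_N\in F_N .
\]
Given $\varepsilon>0$, choose $z_p^\varepsilon\in X(K_p)$ with $\|z_p-z_p^\varepsilon\|_w\le\varepsilon$. Set
\[
Z_N:={\sum}'c_p(\psi)z_p(\cdot-Np),\qquad Z_N^\varepsilon:={\sum}'c_p(\psi)z^\varepsilon_p(\cdot-Np),\qquad v_N':=N^{1+\nu}v_N-Z_N^\varepsilon .
\]
For $N$ large, $v_N'\in X_N$. By convexity, $X_N\subset X(Np+K_p)$ for every $p$. We can thus test each translated equation \eqref{sectorpb} against any $\varphi\in X_N$, which gives
\[
((T_N-\lambda_N)v_N'-N^{1+\nu}g_N,\varphi)=-a^\sharp[e_N,\varphi]+a[Z_N-Z_N^\varepsilon,\varphi]+\lambda_N(Z_N^\varepsilon,\varphi).
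\]
The right-hand side is bounded by $(o(1)+C\varepsilon+C_\varepsilon N^{-1})\|\varphi\|_w$. Moreover $\|\Pi_Nv'_N\|\le\|Z_N^\varepsilon\|\le C_\varepsilon$. Lemma \ref{stab} yields $\limsup\|v_N'\|_w\lesssim\varepsilon$. As $\varepsilon$ is arbitrary,
\begin{equation}\label{rem}
\|N^{1+\nu}v_N-Z_N\|_w\to0 .
\end{equation}

\noindent
\textbf{Conclusion.} By \eqref{l1} and \eqref{rem},
\[
N^{1+\nu}\widehat u_N(\xi)={\sum}'c_p(\psi)\,\rme^{-\rmi Np\cdot\xi}\,\widehat W_p(\xi)+o(1)\quad\mbox{in }L^2(\cL,w\,\rmd\xi).
\]
We insert this in \eqref{rate}. The terms that involve two distinct vertices tend to zero by the Riemann--Lebesgue lemma, and \eqref{darklaw} follows. For the first eigenfunction we take $\cV_\odd=\varnothing$. All the $c_p(\psi)$ are then nonzero by \eqref{cp}, because $\psi$ is a multiple of a positive function.\qed

\subsection{Proof of Corollary \ref{square} (the square)}
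The reflections in the two diagonals commute with each other and with $T_N$, and $J_N$ intertwines them with those of $\Omega$. The Riesz projectors therefore converge separately in each of the four parity classes. Under the assumption on $m^2+n^2$, the eigenspace is spanned by $\psi_{mm}$, or by the two functions $\psi^\pm=(\psi_{mn}\pm\psi_{nm})/\sqrt2$, which lie in distinct classes. This gives the families.

Since $\chi$ is radial, the constants \eqref{Gp} are the same at the four corners. Call them $G$ when $\nu_p=2$ and $G'$ when $\nu_p=4$.

First take $\cV_\odd=\varnothing$. At the vertex $p=(p_1,p_2)$ we have $c_p(\psi_{mn})=(-1)^{mp_1+np_2}\pi^2mn$. So $\sum_p|c_p|^2$ equals $4\pi^4m^2n^2$ for $\psi_{mm}$, and also for $\psi^\pm$ when $m+n$ is odd. It equals $8\pi^4m^2n^2$ for $\psi^+$ when $m+n$ is even. We set $C_6=4\pi^4G$.

When $m+n$ is even, the family with limit $\psi^-$ is odd across both diagonals, so we may take $\cV_\odd=\cV$. Near the origin,
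\[
\psi^-=\frac{\sqrt2\,\pi^4}{24}\,mn(n^2-m^2)\,r^4\sin4\vartheta+O(r^6),
\]
and the other corners differ only by signs. Formula \eqref{darklaw} gives the result with $C_{10}=\pi^8G'/72$.\qed

\appendix
\section{Technical results}
\subsection{Two lemmas of Fourier analysis}
\begin{Lem}\label{cutoff}
Let $\eta\in C_c^\infty(\R^2)$. Every finitely supported sequence $u$ satisfies
\[
\|\eta(\cdot/N)u\|_w\lesssim\min\big(\|u\|_w+N^{-1}\|u\|,\ N^{1/4}\|u\|\big).
\]
\end{Lem}

\begin{proof}
The Fourier transform of $\eta(\cdot/N)u$ is $\mathcal K_N*\widehat u$, where $|\mathcal K_N(\xi)|\lesssim N^2(1+N|\xi|)^{-6}$. By the Cauchy--Schwarz inequality, $\|\eta(\cdot/N)u\|_w^2\lesssim\int(|\mathcal K_N|*w)|\widehat u|^2$. The mean of $\dist(\cdot,\partial\cL)^{-1/2}$ over a disc $B(\xi,r)$ is $O((r+\dist(\xi,\partial\cL))^{-1/2})$. Summing over dyadic radii $r\ge1/N$ gives
\[
|\mathcal K_N|*w\,(\xi)\lesssim(|\xi|^2+N^{-2})\big(N^{-1}+\dist(\xi,\partial\cL)\big)^{-1/2}\lesssim\min\big(w(\xi)+N^{-2},N^{1/2}\big).\qedhere
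\]
\end{proof}

The next lemma is a classical form of the boundary uniqueness theorem for holomorphic functions.

\begin{Lem}\label{unique}
Let $W$ be a sequence of polynomial growth, supported either in the half-line $\{n\ge0\}$ of $\Z$ or in a sector of $\Z^2$ of opening less than $\pi$. If $\widehat W$ vanishes on a nonempty open set, then $W=0$.
\end{Lem}

\begin{proof}
In one dimension, $\sum_nW(n)(r\rme^{-\rmi t})^n$ is holomorphic in the unit disc and is the Poisson integral of the distribution $\widehat W$. As $r\to1$, it tends to zero uniformly on an arc. By Schwarz reflection it vanishes identically.

In two dimensions, choose a basis of $\Z^2$ in the dual sector. In the corresponding coordinates, $W$ is supported in $\{x_1,x_2\ge0\}$ and $\widehat W$ vanishes on a rectangle $I_1\times I_2$. Pair $\widehat W$, in the variable $\xi_2$, with a function in $C_c^\infty(I_2)$, and apply the first case. This shows that, for each $x_1$, the transform of $W(x_1,\cdot)$ vanishes on $I_2$. A second application gives $W=0$.
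\end{proof}

\subsection{Local estimates for the operator $b(D)$}
The operator $b(D)$ is the convolution with a real, even, rapidly decreasing sequence $\check b$. It acts as $-\kappa\Delta$ on polynomials of degree at most three. In the next two lemmas, $\cO$ is $N\Omega$ or $K_p$, and $d$ is the distance to $\partial\cO$. The sides lie on lattice lines of fixed directions, so $d\gtrsim1$ on $\cO\cap\Z^2$.

\begin{Lem}\label{consist}
Let $f$ be Lipschitz on $\R^2$ with constant $O(1)$. Assume that $f$ is smooth in $\cO$, with $|\partial^jf|\lesssim d^{1-j}$ for $1\le j\le4$. Then $|b(D)f+\kappa\Delta f|\lesssim d^{-3}$ on $\cO\cap\Z^2$.
\end{Lem}

\begin{proof}
Let $P$ be the Taylor polynomial of degree three of $f$ at $x$. Then $|(f-P)(x+y)|\lesssim|y|^4d(x)^{-3}$ for all $y$. For $|y|\le d(x)/2$ this is Taylor's formula. For larger $|y|$, the increment $f(x+y)-f(x)$ and each nonconstant term of $P$ satisfy this bound separately. It remains to sum against $\check b(y)$.
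\end{proof}

\begin{Lem}\label{trace}
Let $u$ vanish outside $\cO$, let $x_0$ be a vertex of $\cO$ and let $R\ge1$. Then
\[
\sum_{x\in\cO\cap B(x_0,R)}d(x)^{-3}|u(x)|\lesssim R^{1/2}\|\nabla u\|_{B(x_0,4R)} .
\]
\end{Lem}

\begin{proof}
By convexity, $d$ is the least of the distances to the lines that carry the sides. Consider the points at which a given line realizes this minimum. Choose a coordinate direction that makes an angle at most $\pi/4$ with its outer normal. Moving from $x$ in this direction, one leaves $\cO$ within $\sqrt2\,d(x)+1\le3R$ steps. Hence $|u(x)|\lesssim d(x)^{1/2}\mathcal G$, where $\mathcal G$ is the $\ell^2$ norm of $\nabla u$ on the part of this coordinate line inside $B(x_0,4R)$. Along the line, the values of $d$ at our points lie in an arithmetic progression of step at least $1/\sqrt2$. So $\sum d^{-5/2}\lesssim1$ there. There are $O(R)$ such lines, and the Cauchy--Schwarz inequality concludes the proof.
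\end{proof}

\begin{Lem}\label{cacc}
Fix $q>0$ and set $[u]_{x_0,R}:=\sup_{t\ge1}t^{-q}\|u\|_{B(x_0,tR)}$. Let $R\ge1$ and $0\le\lambda\lesssim R^{-2}$. Assume that $[u]_{x_0,R}<\infty$ and that, at each point of $B(x_0,3R)$, either $u$ or $(b(D)-\lambda)u$ vanishes. Then for every $n$
\[
R\,\|\nabla u\|_{B(x_0,R)}\lesssim\|u\|_{B(x_0,4R)}+R^{-n}[u]_{x_0,R}.
\]
\end{Lem}

\begin{proof}
Let $0\le\eta\le1$ equal $1$ on $B(x_0,2R)$, vanish outside $B(x_0,3R)$ and have Lipschitz constant $1/R$. By assumption $(b(D)u,\eta^2u)=\lambda\|\eta u\|^2$. Since $\check b$ is real and even,
\[
b[\eta u,\eta u]=\lambda\|\eta u\|^2-\frac12\sum_{x,y}\check b(x-y)\big(\eta(x)-\eta(y)\big)^2u(y)\overline{u(x)} .
\]
The left-hand side controls $\|\nabla u\|^2_{B(x_0,R)}$. The first term on the right is $O(R^{-2}\|u\|_{B(x_0,4R)}^2)$, and so is the sum over $x,y\in B(x_0,4R)$. In any other nonzero term, one point lies in $B(x_0,3R)$ and the other lies outside $B(x_0,4R)$. By the rapid decay of $\check b$, these terms add up to $O(R^{-2n-2}[u]_{x_0,R}^2)$.
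\end{proof}

\end{document}
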